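\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Absence of strong solutions for the scaling limits\\ of bisexual Galton--Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scaling limits of bisexual Galton--Watson processes solve a planar stochastic equation in which the mating function thins a Poisson measure. Pathwise uniqueness is known for stable jumps of index at most $1$, whereas with one sex it holds for every L\'evy measure, by monotonicity. We prove that, when sexual reproduction is driven by stable-like jumps of index $\alpha\in(1,2)$ with a random sex ratio, the equation has no strong solution, whatever the nondecreasing mating function and the initial state. In the whole plane, an equation with such jumps and a monotone Lipschitz rate has a strong solution exactly when the rate is a function of one linear form. Clonal reproduction of higher index restores pathwise uniqueness, and we locate the transition. The proofs rest on a complex structure in which holomorphic functions of a planar stable process with positive jumps are martingales. It also gives the law of the population at extinction.
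\end{abstract}

\tableofcontents

\section{Introduction}

In a bisexual Galton--Watson process, offspring are produced by couples, and the number of couples is a function $g$ of the numbers of females and males. The model goes back to Daley \cite{Daley}; see \cite{FVZ} for a recent account. Bansaye, Caballero, M\'el\'eard and San Mart\'in \cite{BCMS} added deaths and clonal reproduction and let the population grow large. They proved that the rescaled processes are tight and that every limit point $Z=(F,M)$ solves an equation of the form
\begin{equation}\label{sde}
Z_t=z_0+\int_0^t b(Z_s)\,ds+\int_0^t\sigma(Z_s)\,dB_s
+\sum_{\bullet\in\{f,m,S\}}\int_0^t\!\!\int \ind_{\theta\le g_\bullet(Z_{s-})}\,u\,\widehat N^\bullet(ds,d\theta,du).
\end{equation}
The rates are $g_f(z)=z_1$, $g_m(z)=z_2$ and $g_S=g$. The Brownian motion $B$ and the Poisson measures $N^\bullet$ are independent. The intensity of $N^\bullet$ is $ds\,d\theta\,\nu_\bullet(du)$ on $\R_+\times\R_+\times\R_+^2$, and $\widehat N^\bullet$ is compensated on $\{|u|\le1\}$. The L\'evy measures $\nu_f$ and $\nu_m$ describe clonal reproduction and are carried by the first and the second axis respectively, while $\nu_S$ describes the litters of couples. In \cite{BCMS}, $b$ is a linear combination of the three rates and the columns of $\sigma$ are multiples of their square roots.

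We ask whether the noise in \eqref{sde} determines the population. With one sex it does, for every L\'evy measure, by the theorems of Fu and Li \cite{FL}, Dawson and Li \cite{DL} and Li and Pu \cite{LP}. The reason is that the rate is nondecreasing, so that jumps preserve the order of two solutions. The method extends to systems in which the compensated jumps of each coordinate have a rate depending on that coordinate alone, as in \cite{CLW}. Mating is not of this type, and pathwise uniqueness is the main issue in \cite{BCMS}. It is proved there under a condition on the small jumps, called (F6), which admits stable measures of index $\alpha\le 1$. This leaves out the range $1<\alpha<2$, produced by critical offspring laws with infinite variance. Since the usual mating functions are nondecreasing, the restriction could be thought technical.

We show that it is not. In the range $1<\alpha<2$, strong existence fails for \emph{every} nondecreasing mating function, including the monogamous one $g(z)=z_1\wedge z_2$. In fact, the only planar rates to which the theorem of Fu and Li extends are those for which the equation reduces to dimension one. In the other direction, more clonal noise helps: pathwise uniqueness returns when the clonal index exceeds the sexual one.

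The counterexamples to pathwise uniqueness in \cite{Barlow,BBC,HR} use irregular coefficients built for the purpose. Here the coefficients may be smooth, and the phenomenon is closer to the splitting of trajectories in rough Brownian flows, studied by Le Jan and Raimond \cite{LJR}. The difference of two solutions at distance $r$ makes jumps of its own size at a rate of order $r^{1-\alpha}$, which is unbounded when $\alpha>1$. On the line, these fluctuations drive it to zero. In the plane, we find a Euclidean norm whose logarithm they can only increase on average. Two solutions can therefore remain together only by staying on the same level curve of $g$, and the bending of these curves prevents it.

Section 2 contains the statements and two applications. In Section 3 we construct the norm and compare two solutions driven by slightly different noises. Section 4 deals with the competition between clonal and sexual jumps. Section 5 treats an arbitrary nondecreasing Lipschitz rate, which is the hardest part. Two analytic lemmas are proved in the appendices.

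\section{Main results and applications}

\subsection{Assumptions and statements}

Let $\Q=(0,\infty)^2$ and $z_0\in\Q$. The coefficients $b$ and $\sigma$ are any locally Lipschitz functions on $\Q$. Solutions are considered up to the time $\zeta$ at which they leave every compact subset of $\Q$, that is, until one sex dies out or the population explodes. A solution is \emph{strong} if it is adapted to the completed filtration of the noises. Weak solutions exist by the usual compactness argument. By the Yamada--Watanabe theorem \cite{BLP,Kurtz}, pathwise uniqueness thus implies strong existence, and it fails whenever there is no strong solution.

We measure the activity of the jumps at scale $r$ by
\[
\Lambda_\bullet(r)=\int_{|u|\le1}j(|u|/r)\,\nu_\bullet(du),\qquad j(t)=t^2\wedge t .
\]
The function $r\Lambda_\bullet(r)$ is nonincreasing, and $r^2\Lambda_\bullet(r)$ is nondecreasing and concave. We say that a L\'evy measure $\nu$ \emph{has index} $\alpha\in(1,2)$ if $\nu(|u|>r)$ is regularly varying at $0$ with exponent $-\alpha$, and if the law of $u/|u|$ under $\nu(\,\cdot\mid |u|>r)$ has a weak limit $\Xi$ as $r\to0$. Stable and tempered stable measures are examples.

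\medskip\noindent{\bf Assumption M.} \emph{The function $g$ is continuous on $\R_+^2$, nondecreasing in each variable and zero on the axes. It is positive and locally Lipschitz on $\Q$.}

\medskip\noindent{\bf Assumption S.} \emph{The measure $\nu_S$ has index $\alpha\in(1,2)$, and its angular law $\Xi$ is not a Dirac mass.}

\medskip\noindent The last condition says that the sex ratio of a litter remains random at small scales. Our main result is the following.

\begin{thm}\label{main}
Let Assumptions {\bf M} and {\bf S} hold, with $\sigma=0$ and $\int(1\wedge|u|)(\nu_f+\nu_m)(du)<\infty$. Then, for every $z_0\in\Q$, equation \eqref{sde} has no strong solution.
\end{thm}

The same proof characterizes the monotone rates which admit a strong solution in the whole plane.

\begin{thm}\label{rigid}
Let Assumption {\bf S} hold, let $g:\R^2\to(0,\infty)$ be locally Lipschitz and nondecreasing in each variable, and let $z_0\in\R^2$. The equation
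\[
Z_t=z_0+\int_0^t\!\!\int\ind_{\theta\le g(Z_{s-})}\,u\,\widehat N^S(ds,d\theta,du)
\]
has a strong solution up to explosion if and only if $g(z)$ is a function of $a\cdot z$ for some $a\in\R_+^2$.
\end{thm}

We next allow Brownian terms and clonal jumps of infinite variation. In the next two theorems $\sigma$ is arbitrary.

\medskip\noindent{\bf Assumption K.} \emph{The measures $\nu_f$ and $\nu_m$ have the same index $\beta\in(1,2)$, and $\Lambda_f/\Lambda_m$ is bounded away from $0$ and $\infty$ near $0$.}

\begin{thm}\label{sexual}
Let Assumptions {\bf M} and {\bf S} hold. Equation \eqref{sde} has no strong solution, for any $z_0\in\Q$, in each of the following cases.
\begin{itemize}
\item[(a)] $g(z)=a_1z_1\wedge a_2z_2$, and $\int_{|u|\le1}|u|^\beta(\nu_f+\nu_m)(du)<\infty$ for some $\beta<\alpha$.
\item[(b)] Assumption {\bf K} holds, $\Lambda_f=o(\Lambda_S)$ at $0$, and there are $z^*,a\in\Q$ such that
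$g(z)-g(z')=a\cdot(z-z')+o(|z-z'|)$ as $z,z'\to z^*$.
\end{itemize}
\end{thm}

\begin{thm}\label{clonal}
Let Assumption {\bf M} hold. Pathwise uniqueness holds for \eqref{sde} in each of the following cases.
\begin{itemize}
\item[(a)] Assumption {\bf K} holds and $\Lambda_S=o(\Lambda_f)$ at $0$.
\item[(b)] $\int_0^1dr/\Theta(r)=\infty$, where $\Theta(r)=r+r^2(\Lambda_f+\Lambda_m+\Lambda_S)(r)$.
\end{itemize}
\end{thm}

Part (b) is an elementary Osgood-type variant of the uniqueness theorem of \cite{BCMS}, included to make Corollary \ref{transition} self-contained. Let us point out that the planar form of (F6) in \cite[Proposition 3.5]{BCMS} is written with sets that omit the axes. By Theorem \ref{main}, the mass of the axes has to be counted in it.

We do not settle the case where $\Xi$ is a Dirac mass, nor the case where $\Lambda_S$ and $\Lambda_f$ are comparable. Uniqueness in law is a separate question, which is not considered here.

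\subsection{Applications}

\subsubsection{Superadditive mating}

Mating functions are usually taken to be superadditive. Their large population limits are then concave and positively homogeneous, see \cite{FVZ}. Examples are the minimum, the harmonic mean and the geometric mean.

\begin{cor}\label{transition}
Let $\nu_S$ be stable of index $\alpha\in(0,2)$ and not carried by a ray. Let $\nu_f$ and $\nu_m$ be nonzero and stable of index $\beta\in(0,2)$, with $\beta\neq\alpha$. Suppose either that $g(z)=z_1\wedge z_2$, or that $\sigma=0$, $\beta\ne1$ and $g$ is any concave, positively homogeneous function satisfying {\bf M}. Then \eqref{sde} has a strong solution if and only if
\[
\alpha\le\max(1,\beta),
\]
and in that case the solution is pathwise unique.
\end{cor}

\begin{proof}
If $\alpha\le\max(1,\beta)$, apply Theorem \ref{clonal}(a) when $\beta>1$ and (b) otherwise. Now let $\alpha>\max(1,\beta)$. Theorem \ref{sexual}(a) covers the functions $a_1z_1\wedge a_2z_2$, and Theorem \ref{main} covers the other ones when $\beta<1$.

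Let $\beta>1$. A concave function has the expansion in Theorem \ref{sexual}(b), with $a=\nabla g(z^*)$, at each point of differentiability. That theorem applies unless $\partial_1g\,\partial_2g=0$ at all such points. In the latter case, the concave function $\phi(t)=g(t,1)$ satisfies $\phi'(\phi-t\phi')=0$ almost everywhere. It is therefore linear and then constant, so that $g(z)=a_1z_1\wedge a_2z_2$.
\end{proof}

\subsubsection{Replacement of couples}

Suppose, as in the second example of \cite{BCMS}, that single individuals stay unchanged and that each couple is replaced by its children. Let the numbers of daughters and sons have mean $(1,1)$ and lie in the domain of attraction of a planar stable law of index $\alpha\in(1,2)$, not carried by a line. The limiting equation is
\begin{equation}\label{couples}
Z_t=z_0+\int_0^t\!\!\int\ind_{\theta\le g(Z_{s-})}\,u\,\widetilde N^S(ds,d\theta,du),
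\end{equation}
where all the jumps are compensated and $\nu_S(du)=c\,t^{-1-\alpha}dt\,\Xi(de)$ for $u=te$, $|e|=1$. By Theorem \ref{main}, it has no strong solution.

Its outcome can nevertheless be computed. By Lemma \ref{root} below, there is a unique $w\in\mathbb C$ with $\operatorname{Im}w>0$ such that
\begin{equation}\label{defw}
\int\omega(e)^\alpha\,\Xi(de)=0,\qquad\text{where }\ \omega(x)=x_1+wx_2 .
\end{equation}
The map $\omega$ sends $\Q$ onto the sector $\Sigma=\{0<\arg<\vartheta\}$, where $\vartheta=\arg w$. For independent and identically distributed numbers of daughters and sons, $w=\exp(i\pi/\alpha)$.

\begin{prop}\label{exit}
Under Assumption {\bf M}, every solution of \eqref{couples} has a limit $Z_{\zeta-}\in\partial\Q$. The real variable $\omega(Z_{\zeta-})^{\pi/\vartheta}$ has the Cauchy law whose location and scale are the real and imaginary parts of $\omega(z_0)^{\pi/\vartheta}$. In particular, the females die out with probability $\arg\omega(z_0)/\vartheta$.
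\end{prop}

\begin{proof}
The coordinates of $Z$ are nonnegative local martingales on $[0,\zeta)$, so they converge. If the limit were in $\Q$, we would have $\zeta=\infty$ and $\int_0^\infty g(Z_t)dt=\infty$. There would then be infinitely many jumps larger than $1$, which contradicts convergence.

Let $\phi$ be bounded and holomorphic on $\Sigma$, and let $y\in\Sigma$. The function
\[
\xi\longmapsto\int_0^\infty\big(\phi(y+t\xi)-\phi(y)-t\xi\phi'(y)\big)t^{-1-\alpha}dt
\]
is continuous on $\overline\Sigma$, holomorphic on $\Sigma$ and homogeneous of degree $\alpha$. Hence it is a multiple of $\xi^\alpha$. By \eqref{defw} and It\^o's formula, $\phi(\omega(Z))$ is a bounded local martingale on $[0,\zeta)$. Taking $\phi(y)=\exp(i\lambda y^{\pi/\vartheta})$ with $\lambda>0$ gives the characteristic function of the stated law.
\end{proof}

\section{The two-point motion}

We write $\T_uH(x)=H(x+u)-H(x)-u\cdot\nabla H(x)$ and
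\[
A^\pm_\bullet H(x)=\int_{|u|\le1}\T_{\pm u}H(x)\,\nu_\bullet(du).
\]
The positive constants $c$ and $C$ may change from line to line.

\subsection{A complex structure}

Let Assumption {\bf S} hold. By Karamata's theorem \cite{BGT}, $\Lambda_S(r)$ is asymptotic to a multiple of $\nu_S(|u|>r)$. Moreover, the image of the probability $\Lambda_S(r)^{-1}j(|u|/r)\ind_{|u|\le1}\nu_S(du)$ under $u\mapsto u/r$ converges weakly on $\R^2\setminus\{0\}$ to $j(|u|)\nu_*(du)$, where $\nu_*=c\,t^{-1-\alpha}dt\,\Xi(de)$. Consequently, if $\Phi(p,u)$ is continuous for $p$ in a compact set and $u\neq0$, and if $|\Phi|\le Cj(|u|)$, then
\begin{equation}\label{RV}
\frac1{\Lambda_S(r)}\int_{|u|\le1}\Phi(p,u/r)\,\nu_S(du)\ \xrightarrow[r\to0]{}\ \int\Phi(p,u)\,\nu_*(du)\quad\text{uniformly in }p.
\end{equation}
We set $A_*H=\int\T_uH\,\nu_*(du)$. As in the kernel method for walks in a quadrant \cite{CB}, we start from a complex zero of the exponent.

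\begin{lem}\label{root}
Equation \eqref{defw}, with arguments taken in $[0,\pi]$, has exactly one solution $w$ in the upper half-plane.
\end{lem}

\begin{proof}
The function $P(w)=\int(e_1+we_2)^\alpha\,\Xi(de)$ is holomorphic in the half-plane and continuous on its closure. It is equivalent to $cw^\alpha$ at infinity. For real $w$, it is a combination of $1$ and $\exp(i\alpha\pi)$ with nonnegative coefficients, not both zero since $\Xi$ is not a Dirac mass. So it has a continuous argument in $[\alpha\pi,2\pi]$ on the real line, equal to $2\pi$ for $w>0$ and tending to $\alpha\pi$ at $-\infty$. Along a large half-circle the argument gains $\alpha\pi+o(1)$. The winding number is thus $1$.
\end{proof}

The following inequality is the basis of all the non-existence results.

\begin{lem}\label{log}
We have $A_*\log|\omega|\ge0$ on $\R^2\setminus\{0\}$.
\end{lem}

\begin{proof}
By scaling and analytic continuation,
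\[
\int_0^\infty\big(\log(1+t\xi)-t\xi\big)t^{-1-\alpha}dt=-c\,\xi^\alpha,\qquad\xi\in\mathbb C\setminus(-\infty,0].
\]
The real parts still agree for $\xi<0$, by continuity. Take $\xi=\omega(e)/\omega(x)$, and let $\phi_e\in[0,\vartheta]$ and $\phi\in[0,2\pi)$ be the arguments of $\omega(e)$ and $-\omega(x)$. Then
$\operatorname{Re}\xi^\alpha=|\xi|^\alpha\cos(\alpha\pi-\alpha|\phi-\phi_e|)$.

Put $\Xi'(de)=|\omega(e)|^\alpha\Xi(de)$. By \eqref{defw}, both $\cos\alpha(\phi-\phi_e)$ and $\sin\alpha(\phi-\phi_e)$ have zero integral against $\Xi'$. Since $\sin\alpha\pi<0$, it follows that $A_*\log|\omega|(x)$ is a positive multiple of
\[
\int\sin\alpha|\phi-\phi_e|\,d\Xi'=2\int_{\phi_e>\phi}\sin\alpha(\phi_e-\phi)\,d\Xi'=2\int_{\phi_e<\phi}\sin\alpha(\phi-\phi_e)\,d\Xi'.
\]
In one of the last two integrals the angles lie in $[0,\alpha\vartheta/2]\subset[0,\pi]$, so that integral is nonnegative.
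\end{proof}

From now on we write
\[
\rho=\rho(x,\eps)=\big(|\omega(x)|^2+\eps^2\big)^{1/2}.
\]

\begin{prop}\label{sub}
For each $\eta\in(0,1)$ there are $c_\eta,r_\eta>0$ such that, for all $x$ and $\eps$ with $0<\rho\le r_\eta$,
\[
A_S^\pm\rho^\eta\ge c_\eta\,\rho^\eta\Lambda_S(\rho).
\]
\end{prop}

\begin{proof}
Since $\rho$ is even in $x$, it is enough to treat $A_S^+$. By \eqref{RV} and compactness, we only need $A_*\rho^\eta>0$ on $\{\rho=1\}$. At such a point, with $p=|\omega(x)|^2$, concavity of the logarithm gives
\[
\rho^\eta(x+u,\eps)-1\ \ge\ \eta\log\rho(x+u,\eps)\ \ge\ \eta p\log\frac{|\omega(x+u)|}{|\omega(x)|}.
\]
The right side is read as $0$ if $x=0$. The three terms have the same gradient at $u=0$, and the first inequality is strict for large $|u|$. We conclude by Lemma \ref{log}.
\end{proof}

\subsection{Resampling the noise}\label{resample}

We first localize. Fix a closed rectangle $K\subset\Q$ with $z_0$ in its interior. Let $\tau_0$ be the minimum of $1$ and the exit time of $Z$ from this interior. Composing the coefficients with the projection onto $K$ does not change the equation up to $\tau_0$. We may thus suppose that $b$, $\sigma$ and the $g_\bullet$ are bounded and Lipschitz on $\R^2$, with $g$ nondecreasing and $\inf g>0$.

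Each $N^\bullet$ has finitely many atoms with $s\le1$, $\theta\le\sup g_\bullet$ and $|u|>1$. For uniqueness it is enough to argue between these atoms, since solutions that agree just before one of them agree just after it. For non-existence we condition on there being no such atom, which leaves the law of the rest of the noise unchanged. So we also suppose that all jumps are bounded by $1$.

To rule out a strong solution we resample a small part of the noise, a device borrowed from the theory of noise stability \cite{Tsirelson}. Let $N^{S,\eps}$ be obtained by deleting each atom of $N^S$ with probability $\eps\in(0,1]$, and adding an independent Poisson measure with $\eps$ times the intensity. If $Z$ is a strong solution, let $Z^\eps$ be the same functional of the noises, with $N^{S,\eps}$ in place of $N^S$. Put
\[
D=Z-Z^\eps,\qquad\tau=\tau_0\wedge\tau_0^\eps .
\]
The case $\eps=0$ will refer to any two solutions driven by the same noises.

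For $H(z,x)$ of class $C^2$, It\^o's formula shows that $H(Z,D)-\int_0^\cdot\G H(Z,D)\,dt$, stopped at $\tau$, is a martingale, where
\begin{equation}\label{gen}
\G H=LH+\sum_\bullet\Big(q_\bullet^+\,(A_\bullet^++\Gamma_\bullet)H+q_\bullet^-\,A_\bullet^-H\Big)+\mathcal RH .
\end{equation}
Here $L$ is the generator of \eqref{sde} acting on $z$, the $A_\bullet^\pm$ act on $x$, and
\[
\Gamma_\bullet H=\int\big(H(z+u,x+u)-H(z+u,x)-H(z,x+u)+H(z,x)\big)\nu_\bullet(du).
\]
The $q^\pm_\bullet$ are the rates at which only one of the two solutions jumps:
\[
q_f^\pm=x_1^\pm,\qquad q_m^\pm=x_2^\pm,\qquad q_S^\pm=\Delta^\pm+\eps\,\big(g(z)\wedge g(z-x)\big),\qquad\Delta=g(z)-g(z-x).
\]
Thus $q=q_S^++q_S^-$ satisfies $c(|\Delta|+\eps)\le q\le C(|x|+\eps)$. The drift and Brownian terms give
\[
|\mathcal RH|\le C\big(|x||\nabla_xH|+|x||\nabla_z\nabla_xH|+|x|^2|\nabla_x^2H|\big),
\]
and only the first term is present when $\sigma=0$.

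\begin{lem}\label{stab}
If $Z$ is strong, then $\tau\to\tau_0$ and $\sup_{t\le\tau}|D_t|\to0$ in probability as $\eps\to0$.
\end{lem}

\begin{proof}
By martingale convergence, a bounded functional of the noises is an $L^1$ limit of functionals that involve $N^S$ only on a set of finite intensity. On such a set $N^{S,\eps}=N^S$ with probability tending to $1$. Hence each functional is the limit in probability of its resampled version. This applies to $\tau_0$ and to $Z_{t\wedge\tau_0}$, so that $\E\int_0^\tau|D_t|dt\to0$. The drift and the predictable bracket of $D$ are bounded by $C\int_0^\tau(|D_t|+\eps)dt$, and Doob's inequality concludes.
\end{proof}

Let $z^*$ be an interior point of $K$. Take $\delta>0$ such that $\overline B(z^*,2\delta)$ lies in the interior of $K$, and let $\delta'<\delta/2$. Denote by $T$ the hitting time of $\overline B(z^*,\delta')$ by $Z$, and by $T'$ the minimum of $1$ and the next exit time from $B(z^*,\delta)$. Set $\Omega'=\{T<\tau_0\wedge\frac12\}$.

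\begin{lem}\label{support}
Under Assumption {\bf S}, $\PP(\Omega')>0$ and $\E(T'-T\mid\Omega')\ge c$, where $c>0$ does not depend on $\delta'$.
\end{lem}

\begin{proof}
The second claim follows from Doob's inequality, the coefficients being bounded.

For the first, \eqref{RV} and $r\Lambda_S(r)\to\infty$ give $\int|\xi\cdot u|\nu_S(du)=\infty$ for every $\xi\ne0$. The vectors $\int u\phi(u)\nu_S(du)$, with $|\phi|\le1/2$ and $\phi=0$ near $0$, therefore form a convex set contained in no half-plane. This set is $\R^2$, and for each $n$ we can choose $\phi$ giving the vector $n(z^*-z_0)$. Multiply the intensity of $N^S$ by $1+\phi(u)$ on $\{s\le1,\ \theta\le\sup g\}$. This modifies a finite mass, so the new probability is equivalent to $\PP$. Under it, for $t\le\tau_0$,
\[
Z_t=z_0+n(z^*-z_0)\int_0^tg(Z_s)ds+Y_t,\qquad\E\sup_{s\le t\wedge\tau_0}|Y_s|^2\le Ct,
\]
with $C$ independent of $n$. For large $n$, the process $Z$ thus follows the segment $[z_0,z^*]$ as closely as we wish, in a time at most $1/(n\inf g)$, with positive probability.
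\end{proof}

\begin{prop}\label{crit}
Let Assumption {\bf S} hold. Suppose that $U(z,x,\eps)$ is continuous for $\eps\ge0$, of class $C^2$ in $(z,x)$ for $\eps>0$, and that $U(\cdot,0,0)$ is maximal at $z^*$. Suppose also that $\G U\ge1$ whenever $|z-z^*|\le\delta$, $|x|\le\delta$ and $0<\eps\le\delta$. Then \eqref{sde} has no strong solution.
\end{prop}

\begin{proof}
Suppose that $Z$ is strong. On $\Omega'$, apply It\^o's formula between $T$ and $T'$, stopping at $\tau$ or when $|D|$ exceeds $\delta$. By Lemma \ref{stab}, the probability that this stopping occurs before $T'$ tends to $0$ with $\eps$. In the limit,
\[
\E\big(U(Z_{T'},0,0)-U(Z_T,0,0)\mid\Omega'\big)\ge\E(T'-T\mid\Omega')\ge c .
\]
The left side is at most the oscillation of $U(\cdot,0,0)$ on $\overline B(z^*,\delta')$, which tends to $0$ with $\delta'$.
\end{proof}

\section{Proof of the phase transition}

\subsection{Pathwise uniqueness}

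Here $\eps=0$ and the test functions depend on $x$ only, so that $L$ and $\Gamma_\bullet$ disappear from \eqref{gen}. It is enough to show that $D=0$ up to $\tau$, since $K$ is arbitrary and the time horizon plays no role.

\begin{proof}[Proof of Theorem \ref{clonal}]
(a) Fix $\gamma\in(\beta-1,1)$. For $h\in(0,1)$, consider the norm
\[
n(x)=(x_1^2+h^2|x|^2)^{1/2}+(x_2^2+h^2|x|^2)^{1/2},\qquad|x|\le n(x)\le3|x| .
\]
A clonal jump of the first coordinate is $u=(t\operatorname{sgn}x_1,0)$ with $t>0$, and the corresponding rate is $|x_1|$. Let $d=|x_1|+h|x|$. As a function of $t$, the first square root in $n(x+u)$ has second derivative at most $Ch^2|x|^2(d+t)^{-3}$. The other one has derivative in $[0,h]$ and second derivative at most $h/|x|$. Therefore
\[
\T_un(x)\le Ch^2|x|^2d^{-1}j(t/d)+h|x|\,j(t/|x|).
\]
After integration and multiplication by the rate, this is at most
\[
Ch^2|x|^2\Lambda_f(h|x|)+h|x|^2\Lambda_f(|x|)\le Ch^{2-\beta}|x|^2\Lambda_f(|x|).
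\]
The last bound holds for $|x|$ small, depending on $h$, with $C$ independent of $h$. The second coordinate is treated in the same way.

By concavity, $\T_un^\gamma\le\gamma n^{\gamma-1}\T_un$. For a clonal jump with $|u|\ge6|x|$ we have $n(x+u)\ge2n(x)$, and this inequality improves by $c|x|^\gamma$. Such jumps occur at a rate of at least $c|x|\Lambda_f(|x|)$. Hence
\[
\G n^\gamma\le(Ch^{2-\beta}-c)|x|^{1+\gamma}\Lambda_f(|x|)+C_h|x|^\gamma\big(1+|x|\Lambda_S(|x|)\big).
\]
We fix $h$ small. Then $\G n^\gamma\le0$ for small $x\ne0$, and so $\G n^\gamma\le Cn^\gamma$ for all bounded $x\ne0$.

It remains to smooth the origin. Let $H=n^\gamma\chi(n/\delta)$, where $\chi$ is smooth with values in $[0,1]$, vanishes near $0$ and equals $1$ on $[1,\infty)$. As $H\le n^\gamma$, we have $\G H\le\G n^\gamma$ on $\{n>\delta\}$. On $\{n\le\delta\}$,
\[
|\G H|\le C\delta^\gamma\Big(1+\delta\sum_\bullet\Lambda_\bullet(\delta)\Big),
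\]
which tends to $0$ with $\delta$ because $\gamma>\beta-1$. We obtain $\E\,n^\gamma(D_{t\wedge\tau})\le C\int_0^t\E\,n^\gamma(D_{s\wedge\tau})ds$, and Gronwall's lemma concludes.

\smallskip
(b) For $H=(|x|^2+\delta^2)^{1/2}$ we have $|\T_uH|\le CHj(|u|/H)$, hence $\G H\le C\Theta(H)$. Let $\delta\to0$ and use the concavity of $\Theta$. This gives $\E|D_{t\wedge\tau}|\le C\int_0^t\Theta(\E|D_{s\wedge\tau}|)ds$, and Osgood's lemma concludes.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{rigid}]
This is the one-dimensional argument of \cite{FL,LP}. Let $n(x)=|a\cdot x|$. Then $q\le Cn$, and by monotonicity the jumps move $a\cdot x$ away from $0$. For $H=n\chi(n/\delta)$, we thus have $\G H=0$ on $\{n>\delta\}$, and $|\G H|\le C\delta^2\Lambda_S(\delta)\to0$ elsewhere. So $a\cdot D=0$. The two solutions then have the same rate, and they coincide.
\end{proof}

\subsection{Mating functions with a regular point}

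\begin{proof}[Proof of Theorem \ref{sexual}(b)]
The sexual jumps separate the two solutions unless $a\cdot x$ is small, and in that case the clonal jumps quickly increase $|a\cdot x|$. Accordingly, we choose $K$ with $z^*$ in its interior, fix $\eta\in(0,\beta-1)$, and set
\[
U=C_0\rho^\eta+V,\qquad V=\rho^{\eta-1}n,\qquad n=\big((a\cdot x)^2+h^2\rho^2\big)^{1/2}.
\]
Uniformly in $h\in(0,1)$, the function $n$ is convex and Lipschitz in $x$, with $n\le C\rho$. It follows that
\begin{equation}\label{prod}
\T_uV\ge\rho^{\eta-1}\T_un-C\rho^\eta j(|u|/\rho),
\end{equation}
with $C$ independent of $h$. For $|u|\le c\rho$ this is the product rule, and for $|u|\ge c\rho$ every term is $O(\rho^{\eta-1}|u|)$. By \eqref{prod} and Proposition \ref{sub}, we can fix $C_0$, independently of $h$, so that for small $\rho$
\[
A_S^\pm U\ge\rho^\eta\Lambda_S(\rho),\qquad A_f^\pm U\wedge A_m^\pm U\ge-C\rho^\eta\Lambda_f(\rho).
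\]

Suppose that $|a\cdot x|\le h\rho$. Then $n(x)\le\sqrt2h\rho$ and $|\partial_in(x)|\le a_i/\sqrt2+Ch$, while $n(x+u)\ge a_i|u|-h\rho$ for $u$ on the $i$-th axis. So, for $h$ small and a suitable $C_1$, we have $\T_un\ge h\rho$ for such $u$ as soon as $|u|>C_1h\rho$. By \eqref{prod} and regular variation,
\[
A_f^\pm U\wedge A_m^\pm U\ge(ch^{1-\beta}-C)\rho^\eta\Lambda_f(\rho)
\]
for small $\rho$. We fix $h$ so that the bracket is positive. Note that $\mathcal RU$ is bounded.

If $|a\cdot x|\le h\rho$ and $|\omega(x)|\ge\eps$, the total clonal rate is at least $c\rho$, and $\G U\ge c\rho^{1+\eta}\Lambda_f(\rho)-C$. Otherwise $q\ge c\rho$ for $z$ near $z^*$ and $\rho$ small, and
\[
\G U\ge\rho^{1+\eta}\big(c\Lambda_S(\rho)-C\Lambda_f(\rho)\big)-C .
\]
Both bounds tend to infinity as $\rho\to0$. Since $U(\cdot,0,0)=0$, Proposition \ref{crit} applies.
\end{proof}

\subsection{Monogamous mating}

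\begin{proof}[Proof of Theorem \ref{sexual}(a)]
We may take $\beta\in(1,\alpha)$, so that $\Lambda_f(r)+\Lambda_m(r)\le Cr^{-\beta}$. Let $y(z)=a_1z_1-a_2z_2$. The solutions will separate on the ray $\{y=0\}$.

\medskip\noindent(I) \emph{The motion across the ray.} Suppose first that $\sigma^{\top}\nabla y\neq0$ at some point $z^*$ of the ray. We then set $\alpha_0=2$, $\Lambda_0(r)=r^{-2}$ and $A_0=\frac12|\sigma^\top\nabla y|^2(z^*)\,\partial_y^2$. Otherwise we take any $z^*$ on the ray, and note that $|\sigma^\top\nabla y|\le C|y|$ nearby. We then set $\alpha_0=\alpha$ and $\Lambda_0=\Lambda_S$, and let $A_0$ be the stable generator whose L\'evy measure is the image of $g(z^*)\nu_*$ under $y$. It is nonzero by Assumption {\bf S}. In both cases we choose $K$ with $z^*$ in its interior.

Let $p=(\alpha-1)/2$. There are $v_+,v_->0$ such that
\[
v(y)=v_+(y^+)^p+v_-(y^-)^p\quad\text{satisfies}\quad A_0v<0\ \text{ on }\R\setminus\{0\}.
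\]
This is clear if $\alpha_0=2$. In the stable case, three beta integrals show that $\int_0^\infty\T_tv(y)\,t^{-1-\alpha}dt$ is equal to $\pi^{-1}\Gamma(-\alpha)\Gamma(1+p)\Gamma(\alpha-p)|y|^{p-\alpha}$ times
\[
-v_+\sin\pi p\quad(y>0),\qquad v_+\sin2\pi p-v_-\sin\pi p\quad(y<0).
\]
Let $c_+$ and $c_-$, with sum $1$, be the weights of the positive and negative jumps of $A_0$. We need $v_+>2c_-v_-\cos\pi p$ and $v_->2c_+v_+\cos\pi p$. This is possible because $4c_+c_-\cos^2\pi p<1$.

Next, there are smooth functions $\phi_\pm$, equal to $-v$ outside a compact set, such that
\begin{equation}\label{profiles}
A_0\phi_+>0\ \text{ on }[0,\infty),\qquad A_0\phi_->0\ \text{ on }(-\infty,0].
\end{equation}
Indeed, let $\tilde v\le v$ be smooth and equal to $v$ for $|y|\ge\frac12$. Then $A_0\tilde v<0$ for $|y|>\frac12$. Let $\mathfrak m$ be a mollification of the maximum of two numbers, equal to the maximum when they differ by at least $1$. Set
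\[
\phi_\pm(y)=\mathfrak m\big(-v(y),\,C-2\tilde v(y\pm1)\big),
\]
with $C$ so large that $\phi_\pm$ coincides with the second argument near $0$. Then \eqref{profiles} holds because $\mathfrak m$ is convex and its partial derivatives are nonnegative with sum $1$.

\medskip\noindent(II) \emph{The test function.} Choose $k$ with
\begin{equation}\label{k}
\beta-1<\alpha_0/k<\alpha-1 ,
\end{equation}
so that $k>2$. Let $\eta=p/k$ and $\chi=x_1^2/(|x|^2+\eps^2)$. For $h\in(0,1)$, set $U=V+C_0W$, where
\[
V=\rho^\eta\,\big(\chi\phi_++(1-\chi)\phi_-\big)(y\rho^{-1/k}),\qquad W=\big(\rho^2+|hy|^{2k}\big)^{\eta/2}.
\]
We have $V=-v(y)$ when $|y|\ge C\rho^{1/k}$. Hence $V$ and $W$ are $C^2$ functions of $(y,x,\eps)\ne0$. They are homogeneous of degree $p$ under the dilations $(ty,t^kx,t^k\eps)$. Put $\ell=|y|+\rho^{1/k}$, and let $\hat\xi$ be the point of the compact set $\mathbb S=\{\ell=1\}$ obtained by dilating $(y,x,\eps)$.

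For $H=V$ or $W$, homogeneity gives, as $\ell\to0$ and $z\to z^*$,
\begin{gather*}
|A_\bullet^\pm H|\le C\ell^p\Lambda_\bullet(\ell^k),\qquad\Gamma_\bullet H=o\big(\ell^p\Lambda_\bullet(\ell^k)\big),\qquad|\mathcal RH|\le C\ell^{p-1},\\
LH=\ell^p\Lambda_0(\ell)\big(A_0H(\hat\xi)+o(1)\big).
\end{gather*}
The last line uses \eqref{RV}. For $\Gamma_\bullet$, the integrand is at most $C\ell^{p-1-k}|u|^2$ if $|u|\le c\ell^k$. It is always at most $C|u|^p$, since $|\partial_yH|\le C|y|^{p-1}$.

Apply Proposition \ref{sub} with $\eps^2+|hy|^{2k}$ in place of $\eps^2$. As $r^\eta\Lambda_S(r)$ is nonincreasing, we get $A_S^\pm W\ge c\,\ell^p\Lambda_S(\ell^k)$, with $c$ independent of $h$. The clonal terms in the sum \eqref{gen} are $O(\ell^{p-k(\beta-1)})$, which is $o(\ell^p\Lambda_0(\ell))$ by \eqref{k}. We can therefore fix $C_0$, independently of $h$, so that
\begin{equation}\label{GU}
\G U\ge\ell^p\Big(q\,\Lambda_S(\ell^k)+\Lambda_0(\ell)\big(A_0U(\hat\xi)+o(1)\big)\Big).
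\end{equation}

\noindent(III) \emph{Conclusion.} Let $\mathbb S_0$ be the compact set
\[
\mathbb S\cap\big(\{y=0\}\cup\{y\ge0,\ x_2=\eps=0\}\cup\{y\le0,\ x_1=\eps=0\}\big).
\]
By (I), the continuous function $A_0V$ is positive on $\mathbb S_0$. By scaling, $|A_0W|\le Ch^{\alpha_0}h^{p-\alpha_0}=Ch^p$ on $\mathbb S$. We fix $h$ so small that $A_0U\ge c$ on an open neighbourhood $\mathbb S_1$ of $\mathbb S_0$ and that
\[
U(y,0,0)=C_0|hy|^p-v(y)\le0=U(0,0,0).
\]
If $\hat\xi\in\mathbb S_1$, the right side of \eqref{GU} tends to infinity as $\ell\to0$ and $z\to z^*$. If $\hat\xi\notin\mathbb S_1$, then $|y|\ge c\ell$ while $|x|\le C\ell^k$. So $z$ and $z-x$ lie on the same side of the ray, and $\Delta$ equals $a_2x_2$ if $y>0$ and $a_1x_1$ if $y<0$. Hence $q\ge c\ell^k$. By \eqref{k}, $\Lambda_0(\ell)=o(\ell^k\Lambda_S(\ell^k))$, and the right side again tends to infinity. Proposition \ref{crit} applies.
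\end{proof}

\section{General monotone rates}

\subsection{The framework}

In this section $g$ is continuous, nonnegative and nondecreasing in each variable on $\R^2$. The set $O=\{g>0\}$ is either $\Q$ or $\R^2$, and $g$ is locally Lipschitz on it. When $O=\R^2$, we take $\nu_f=\nu_m=0$ and replace $\Q$ by $\R^2$ in Section \ref{resample}. We assume

\medskip\noindent{\bf (G)} \emph{There is no $a\in\R_+^2$ such that $g(z)$ is a function of $a\cdot z$.}

\medskip\noindent A mating function extended by $0$ satisfies {\bf (G)}, because $\Q$ is not a half-plane. The next result thus contains Theorem \ref{main} and the remaining half of Theorem \ref{rigid}.

\begin{thm}\label{general}
Let {\bf S} and {\bf (G)} hold, with $\sigma=0$ and $\int(1\wedge|u|)(\nu_f+\nu_m)(du)<\infty$. Then \eqref{sde} has no strong solution, for any $z_0\in O$.
\end{thm}

The level curves of $g$ are only Lipschitz. The following measure, constructed in Appendix A, replaces their curvature. Its mass in a ball is small if $g$ is nearly constant there in some direction.

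\begin{lem}\label{curv}
Under {\bf (G)}, there is a nonzero finite measure $\mu$, with compact support in $O$, such that for all $z$ and all small $\ell$:
\begin{itemize}
\item[(a)] $\mu(B(z,\ell))\le C\ell$;
\item[(b)] for every unit vector $e$ and every $C^1$ function $\bar g$ nondecreasing in each variable,
\[
\mu(B(z,\ell))\le\frac C\ell\int_{B(z,C\ell)}|e\cdot\nabla\bar g|+C\sup_{B(z,C\ell)}|g-\bar g| .
\]
\end{itemize}
\end{lem}

We localize on a rectangle $K$ whose interior contains $z_0$ and the support of $\mu$. The lemma remains true for the localized $g$, since only balls meeting the support matter. Let $\mu_\ell=\mu*k_\ell$, where $k_\ell=\ell^{-2}k_1(\cdot/\ell)$ and $k_1$ is a smooth probability density on the unit ball.

We write $\Lambda=\Lambda_S$ and
\[
L=g\LL,\qquad\LL=A+\B,
\]
where $A$ is the L\'evy generator $A_S^+$ acting on $z$, and $\B$ contains the drift and the clonal jumps. Let $G_\kappa$ be the resolvent of $A$, and let $\mathrm{Lip}_b$ be the space of bounded Lipschitz functions. The following estimates are proved in Appendix B.

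\begin{lem}\label{res}
Let $\ell$ be small and $\kappa=\Lambda(\ell)$.
\begin{itemize}
\item[(a)] The function $\bar g=\kappa G_\kappa g$ is nondecreasing and belongs to $C_b^2$, with
$|\bar g-g|\le C\ell$, $|\nabla\bar g|\le C$ and $|\nabla^2\bar g|\le C/\ell$.
\item[(b)] There is a bounded positive operator $R_\kappa:\mathrm{Lip}_b\to C_b^2$ such that $(\kappa-\LL)R_\kappa\phi=\phi$, $\kappa R_\kappa1=1$ and $\|\nabla\kappa R_\kappa\phi\|_\infty\le C\|\phi\|_\infty/\ell$.
\item[(c)] For each $n$ there is $c_n>0$ such that, for $\ell$ small enough and $\phi\ge0$,
\[
(\kappa R_\kappa)^2\phi(z)\ge c_n\ell^{-2}\int_{B(z,n\ell)}\phi .
\]
\item[(d)] For a fixed large $\kappa_0$, the functions $V_\ell=R_{\kappa_0}\mu_\ell$ vanish at infinity, and $\|V_\ell-V_{\ell'}\|_\infty\le C\ell^{(\alpha-1)/2}$ for $\ell'\le\ell$.
\end{itemize}
\end{lem}

\subsection{Proof of Theorem \ref{general}}

Suppose that $Z$ is strong, and let $D$ and $\tau$ be as in Section \ref{resample}. We write
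\[
\langle H\rangle=\E\int_0^\tau H(Z_t,D_t)\,g(Z_t)\,dt .
\]
The notation $X\preceq Y$ means that, for each $\eta>0$, we have $X\le C_\eta r^{-\eta}Y$ for all small $r$, uniformly in $\eps\in(0,1]$. Let $\psi$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We use the cut-off functions $\psi_r=\psi(\rho/r)$ and $\varphi_r=\psi_r-\psi_{r/2}$. The second one is supported in $\{r/2\le\rho\le2r\}$.

The proof has five steps. In (I) we show that $D$ can fluctuate very little at each scale. In (II) and (III) we deduce that it is almost tangent to the level curves in a whole neighbourhood of $Z$. By Lemma \ref{curv}, the process $Z$ must then avoid $\mu$, which is made precise in (IV). This is shown to be impossible in (V).

\medskip\noindent(I) \emph{An a priori bound.} Since $\Lambda_f(r)+\Lambda_m(r)\le C/r$, Proposition \ref{sub} gives $\G\rho^\eta\ge c_\eta\,q\rho^\eta\Lambda(\rho)-C_\eta$ for bounded $x$. As $D$ is bounded up to $\tau$, we obtain, for every $\eta\in(0,1)$,
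\begin{equation}\label{apriori}
\big\langle q\,\rho^\eta\Lambda(\rho)\big\rangle\le C_\eta,\qquad\text{and in particular}\qquad\langle\varphi_r\,q/r\rangle\preceq r^{\alpha-1}.
\end{equation}

Now let $H(z,x)$ be a $C^2$ function which vanishes for $\rho\ge2r$ and satisfies
\begin{equation}\label{adm}
|H|\le C,\qquad|\nabla H|\le C/r,\qquad|\nabla_z\nabla_xH|\le C/r^2,\qquad\nabla_x^2H\ge-(C/r^2)\,\mathrm{Id}.
\end{equation}
We claim that
\begin{equation}\label{frozen}
\langle\LL H\rangle\preceq1 .
\end{equation}
Indeed, $A_\bullet^\pm H$ and $\Gamma_\bullet H$ are bounded below by $-C\Lambda_\bullet(r\vee\rho)$. This follows from \eqref{adm} if $\rho\le4r$. If $\rho>4r$, the integrands are bounded and vanish unless $|u|\ge c\rho$. So $\mathcal RH$ and the clonal terms in the sum \eqref{gen} are bounded below by a constant. Finally $\Lambda(r\vee\rho)\le r^{-\eta}\rho^\eta\Lambda(\rho)$, whence
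\[
\G H\ge g\LL H-C-Cr^{-\eta}q\rho^\eta\Lambda(\rho).
\]
It\^o's formula and \eqref{apriori} give \eqref{frozen}.

\medskip\noindent(II) \emph{Linearization.} Let $\lambda=\Lambda(\sqrt r)$ and $\bar g=\lambda G_\lambda g$, and set
\[
Y(z,x)=\big(\bar g(z)-\bar g(z-x)\big)/r .
\]
Since $A$ commutes with translations, $AY=\lambda(Y-\Delta/r)$. For $\rho\le2r$, Lemma \ref{res}(a) gives $|Y|\le C$ and $|\B Y|\le C\sup_z|\nabla_zY|\le Cr^{-1/2}$. It also shows that $\varphi_rY^2$ satisfies \eqref{adm}. Moreover
\[
\LL Y^2\ge2Y\LL Y\ge2\lambda Y^2-C\lambda q/r-Cr^{-1/2}.
\]
By \eqref{apriori} and \eqref{frozen}, it follows that $\langle\varphi_rY^2\rangle\preceq r^{\alpha-1}+r^{-1/2}/\lambda\preceq r^{(\alpha-1)/2}$.

Define
\[
H_0(z,x)=\Big(\big(x\cdot\nabla\bar g(z)/r\big)^2+r\Big)^{1/2},\qquad\ell=\ell(r)=r^{(\alpha-1)/8}.
\]
By Taylor's formula, $H_0\le|Y|+C\sqrt r$ for $\rho\le2r$. The Cauchy--Schwarz inequality then gives
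\begin{equation}\label{H0}
\langle\varphi_rH_0\rangle\preceq\ell^2 .
\end{equation}

\noindent(III) \emph{Averaging in space.} Let $\kappa=\Lambda(\ell)$ and $H_i=(\kappa R_\kappa)^iH_0$ for $i=1,2$, the resolvent acting on $z$. The map $x\mapsto H_0(\cdot,x)$ is smooth with values in $\mathrm{Lip}_b$, so the $H_i$ are of class $C^2$. They are \emph{convex} in $x$, because $H_0$ is convex in $x$ and $R_\kappa$ is positive. For $\rho\le2r$, Lemma \ref{res}(b) gives
\[
H_i+r|\nabla_xH_i|+\ell|\nabla_zH_i|+r\ell|\nabla_z\nabla_xH_i|\le C .
\]
Hence $\varphi_rH_i$ satisfies \eqref{adm}. Since $\LL H_i=\kappa(H_i-H_{i-1})$, two applications of \eqref{frozen}, together with \eqref{H0}, yield
\begin{equation}\label{H2}
\langle\varphi_rH_2\rangle\preceq\ell^2+1/\kappa\preceq\ell^\alpha .
\end{equation}

On the support of $\varphi_r$, either $|\omega(x)|\ge r/4$ or $\eps\ge r/4$. In the first case we use Lemma \ref{curv}(b) with $e=x/|x|$, and then Lemma \ref{res}(c). They give
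\[
\mu_\ell(z)\le C\ell^{-2}\mu(B(z,\ell))\le CH_2(z,x)/\ell+C\sqrt r/\ell^2 .
\]
In the second case $q\ge cr$, and Lemma \ref{curv}(a) gives $\mu_\ell\le C/\ell\le Cq/(r\ell)$. Since $\sqrt r\le\ell^4$ and $r^{\alpha-1}=\ell^8$, we deduce from \eqref{apriori} and \eqref{H2} that
\begin{equation}\label{onescale}
\langle\varphi_r\,\mu_{\ell}\rangle\preceq\ell^{\alpha-1}.
\end{equation}

\noindent(IV) \emph{Summing over the scales.} Let $\ell'=\ell(r/2)$ and $p=(\alpha-1)/2$. By Lemma \ref{res}(b), $|\nabla V_\ell|\le C\|\mu_\ell\|_\infty\le C/\ell$. Together with Lemma \ref{res}(d), this shows that $\ell^{-p}\psi_{r/2}(V_{\ell'}-V_\ell)$ satisfies \eqref{adm}. Since
\[
\LL(V_{\ell'}-V_\ell)=\kappa_0(V_{\ell'}-V_\ell)+\mu_\ell-\mu_{\ell'},
\]
the bound \eqref{frozen} gives $\langle\psi_{r/2}(\mu_\ell-\mu_{\ell'})\rangle\preceq\ell^p$.

Put $I(r)=\langle\psi_r\,\mu_{\ell(r)}\rangle$. Adding \eqref{onescale}, we find $\gamma>0$ such that
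\[
I(r)\le I(r/2)+Cr^\gamma .
\]
As $\rho\ge\eps$, we have $I(r)=0$ when $2r\le\eps$. By iteration, $I(r)\le Cr^\gamma$ for all small $r$, uniformly in $\eps$. We now fix $r$ and let $\eps\to0$. By Lemma \ref{stab}, the factor $\psi_r$ disappears. Letting then $r\to0$, we get
\begin{equation}\label{avoid}
\lim_{\ell\to0}\ \E\int_0^{\tau_0}\mu_\ell(Z_t)\,g(Z_t)\,dt=0 .
\end{equation}

\noindent(V) \emph{The contradiction.} By Lemma \ref{res}(d), $V_\ell$ converges uniformly to a continuous function $V\ge0$. It is not zero, because $\kappa_0\|V_\ell\|_\infty\ge\|(\kappa_0R_{\kappa_0})^2\mu_\ell\|_\infty\ge c$ by Lemma \ref{res}(c). At a maximum point of $V_\ell$ we have $\LL V_\ell\le0$, hence $\mu_\ell\ge\kappa_0V_\ell>0$. It follows that $V$ attains its maximum at a point $z^*$ of the support of $\mu$.

Take $\delta$ so small that $V\ge V(z^*)/2$ on $B(z^*,\delta)$, and let $T$, $T'$ and $\Omega'$ be as in Lemma \ref{support}. Apply It\^o's formula to $V_\ell(Z)$ between $T$ and $T'$, and let $\ell\to0$. By \eqref{avoid},
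\[
\E\big(V(Z_{T'})-V(Z_T)\mid\Omega'\big)=\kappa_0\,\E\Big(\int_T^{T'}(gV)(Z_t)\,dt\ \Big|\ \Omega'\Big)\ge c,
\]
where $c$ does not depend on $\delta'$. The left side is at most the oscillation of $V$ on $\overline B(z^*,\delta')$. Letting $\delta'\to0$ gives a contradiction. \qed

\appendix

\section{The bending of the level curves}

\begin{proof}[Proof of Lemma \ref{curv}]
We use the coordinates $(s,y)$ defined by $z=(y+s,y-s)$. By monotonicity, for $\inf g<\lambda<\sup g$ we have
\[
\{g\ge\lambda\}=\{y\ge Y_\lambda(s)\},
\]
where $Y_\lambda$ is finite and $1$-Lipschitz, and $g(s,Y_\lambda(s))=\lambda$. The functions $Y_\lambda$ increase with $\lambda$. If almost all of them were affine, their graphs would be parallel, and this would contradict {\bf (G)}. Let
\[
d_\lambda(s,\ell)=\big(Y_\lambda(s+\ell)+Y_\lambda(s-\ell)-2Y_\lambda(s)\big)/\ell,\qquad|d_\lambda|\le2 .
\]
There are thus rationals $s_0$ and $\ell_0>0$, and a compact interval $J\subset(\inf g,\sup g)$, such that $\int_J|d_\lambda(s_0,\ell_0)|\,d\lambda>0$.

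We push this mass down the dyadic scales $\ell_n=2^{-n}\ell_0$, using the identity
\begin{equation}\label{split}
d_\lambda(s,2\ell)=\sum_{i=-1}^1c_i\,d_\lambda(s+i\ell,\ell),\qquad c_0=1,\quad c_{\pm1}=\tfrac12 .
\end{equation}
When $d_\lambda(s_0,\ell_0)\ne0$, define a Markov chain $S_n\in s_0+\ell_n\mathbb Z$, with law $P_\lambda$, as follows. It starts at $s_0$, and at step $n+1$ it moves from $s$ to $s'=s+i\ell_{n+1}$ with probability proportional to $c_i|d_\lambda(s',\ell_{n+1})|$. By \eqref{split}, the normalizing sum is at least $|d_\lambda(s,\ell_n)|$. Each $s'$ has either one possible predecessor with $c_i=1$, or two with $c_i=\frac12$. By induction,
\begin{equation}\label{flow}
|d_\lambda(s_0,\ell_0)|\,P_\lambda(S_n=s)\le|d_\lambda(s,\ell_n)| .
\end{equation}
The chain has a limit $S_\infty$, with $|S_\infty-S_n|\le\ell_n$. We set
\[
\mu=\int_J|d_\lambda(s_0,\ell_0)|\ P_\lambda\big((S_\infty,Y_\lambda(S_\infty))\in\cdot\,\big)\,d\lambda .
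\]
This measure is finite and nonzero, and its support is a compact subset of $\{g\in J\}\subset O$.

It is enough to prove the bounds for $\ell=\ell_n$ and for a ball which meets the support. Let $z$ have coordinates $(s,y)$. By \eqref{flow}, $\mu(B(z,\ell))$ is at most the sum, over at most five points $s'$ with $|s'-s|\le2\ell$, of
\[
\int_{J'}|d_\lambda(s',\ell)|\,d\lambda,\qquad J'=\{\lambda\in J:\ |Y_\lambda(s')-y|\le2\ell\}.
\]
Since $g$ is Lipschitz near the support, $J'$ has length at most $C\ell$. This proves (a).

Let $|h|\le2$. We have $\ell|d_\lambda(s',\ell)|\le\sum_{t=\pm\ell}|Y_\lambda(s'+t)-ht-Y_\lambda(s')|$. For $\lambda\in J'$, each term of this sum equals
\[
\int_{|y'-y|\le5\ell}\big|\ind_{g(s'+t,y'+ht)\ge\lambda}-\ind_{g(s',y')\ge\lambda}\big|\,dy' .
\]
Its integral in $\lambda$ is therefore at most
\[
\int_{|y'-y|\le5\ell}|g(s'+t,y'+ht)-g(s',y')|\,dy'\le C\int_{B(z,C\ell)}|\partial_s\bar g+h\,\partial_y\bar g|+C\ell\sup_{B(z,C\ell)}|g-\bar g| .
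\]
This proves (b) when $e$ has slope $h\in[-2,2]$. For a steeper $e$, monotonicity gives $|\partial_s\bar g|\le\partial_y\bar g\le C|e\cdot\nabla\bar g|$, and we use $h=0$.
\end{proof}

\section{Resolvent estimates}

\begin{proof}[Proof of Lemma \ref{res}]
Let $X$ be the L\'evy process with generator $A$, and $\Psi$ its characteristic exponent. By \eqref{RV}, $\Psi(\xi/r)/\Lambda(r)$ converges locally uniformly to the exponent $\Psi_*(\xi)$ of $A_*$. As $\Xi$ is not a Dirac mass, $\operatorname{Re}\Psi_*(\xi)>0$ for $\xi\ne0$. Hence
\begin{equation}\label{symbol}
\operatorname{Re}\Psi(\xi)\ge c\,\Lambda(1/|\xi|)\quad\text{for large }|\xi| .
\end{equation}

We bound the density $p_t$ of $X_t$ by the method of \cite{SSW}. For small $t$, define $r_t$ by $t\Lambda(r_t)=1$. The part of $X_t/r_t$ made of the compensated jumps smaller than $r_t$ has an exponent whose real part is at least $c|\xi|-2$ for $|\xi|\ge1$. The partial derivatives of this exponent are bounded by $1+|\xi|$. The corresponding densities are thus bounded in the Schwartz space. Convolving with the law of the other jumps, we get
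\begin{equation}\label{density}
\|\nabla^ip_t\|_{L^1}\le Cr_t^{-i},\qquad i=1,2 .
\end{equation}
These norms are nonincreasing in $t$, and $r_t$ is regularly varying with exponent $1/\alpha<1$. We identify $G_\kappa$ with its convolution kernel. By Karamata's theorem,
\begin{equation}\label{gradG}
\|\kappa\nabla G_\kappa\|_{L^1}\le C/\ell .
\end{equation}

(a) Splitting the jumps at size $\ell$ gives $\E|X_t|\le C\ell(1+\kappa t)$, and hence $|\bar g-g|\le C\ell$. The other claims follow from \eqref{gradG}, since $\kappa G_\kappa$ is a probability density.

(b) The clonal jumps have finite variation, so we can write
\[
\B\phi(z)=\int a(z,u)\cdot\nabla\phi(z+u)\,\varpi(du),
\]
where $\varpi$ is a finite measure and $a$ is bounded and Lipschitz in $z$, uniformly in $u$. By \eqref{gradG}, the operator $\B G_\kappa$ has norm at most $C/(\kappa\ell)=o(1)$ on $\mathrm{Lip}_b$, on $L^1$, $L^2$ and $L^\infty$, and also for the norm
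\[
\|\phi\|_*=\sup_{z\in\R^2,\,r>0}\ \frac1r\int_{B(z,r)}|\phi| .
\]
We define $R_\kappa=G_\kappa\sum_{n\ge0}(\B G_\kappa)^n$. All the claims are then immediate, except positivity. Let $V=R_\kappa\phi$ with $\phi\ge0$. At a minimum point of $V+\delta(1+|z|^2)^{1/2}$ we have $\kappa V\ge\LL V\ge-C\delta$. Letting $\delta\to0$ gives $V\ge0$.

(c) By \eqref{symbol} and Potter's bounds \cite{BGT}, the functions $(1+\Psi(\xi/\ell)/\kappa)^{-1}$ are dominated by $C(1+|\xi|)^{-\alpha'}$ for some $\alpha'>1$. Hence $\|\kappa G_\kappa\|_{L^2}\le C/\ell$. Moreover, by Fourier inversion, the rescaled kernel $\ell^2(\kappa G_\kappa)^{*2}(\ell\,\cdot)$ converges uniformly to the kernel of $(1-A_*)^{-2}$. The latter is continuous and positive, because a nondegenerate stable law of index $\alpha>1$ has an everywhere positive density \cite{Taylor}.

The operator $\kappa G_\kappa$ has norm at most $C/\ell$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. So $(\kappa R_\kappa)^2-(\kappa G_\kappa)^2$ has norm $o(\ell^{-2})$ from $L^1$ to $L^\infty$. This gives $(\kappa R_\kappa)^2\phi(z)\ge c_n\ell^{-2}\|\phi\|_{L^1}$ for $\phi\ge0$ supported in $B(z,2n\ell)$. The general case follows by positivity, after multiplying $\phi$ by a cut-off function.

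(d) The function $V_\ell$ is integrable and Lipschitz, so it vanishes at infinity. We use the inequality of Meyers and Ziemer \cite{MZ}: if a positive measure $\mu'$ on $\R^2$ satisfies $\mu'(B(z,r))\le Mr$ for all $z$ and $r$, then $\int|\phi|\,d\mu'\le CM\|\nabla\phi\|_{L^1}$ for smooth compactly supported $\phi$. By approximation, it gives $\|G_{\kappa_0}\phi\|_\infty\le C\|\phi\|_*$, and hence $\|R_{\kappa_0}\phi\|_\infty\le C\|\phi\|_*$.

Let $G'=G_{\kappa_0}*(k_\ell-k_{\ell'})$. Then
\[
V_\ell-V_{\ell'}=G'*\mu+R_{\kappa_0}\B(G'*\mu).
\]
By Lemma \ref{curv}(a), both terms are bounded by $C\|\nabla G'\|_{L^1}$. Finally, let $p=(\alpha-1)/2$. By \eqref{density}, for small $t$,
\[
\|\nabla p_t*(k_\ell-k_{\ell'})\|_{L^1}\le C\big(r_t^{-1}\wedge\ell r_t^{-2}\big)\le C\ell^pr_t^{-1-p},
\]
and the left side is nonincreasing in $t$. The bound is integrable at $t=0$ because $1+p<\alpha$. Thus $\|\nabla G'\|_{L^1}\le C\ell^p$.
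\end{proof}

\end{document}
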